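\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\bq{\mathbf{q}}
\newcommand\cW{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Non-integrability of the spring-pendulum with an arbitrary elastic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional spring-pendulum whose elastic energy $V(r)$ is an arbitrary function meromorphic for $r\neq0$. We prove that it is meromorphically integrable if and only if $V=c_0+c_1r^2+c_2/r$. If $V$ is real-analytic at $r=0$ and not even, we prove more: the system is not integrable even with real-meromorphic first integrals defined only near the suspension point. This covers the classical and the cubic spring-pendulum for all non-zero values of the parameters.
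\end{abstract}

\section{Introduction}

A spring-pendulum is a heavy point mass joined to a fixed point by a weightless spring. Take the mass equal to one, put the origin at the fixed point and direct the third axis downwards. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\tfrac12\,\dot\bq\cdot\dot\bq-gq_3+V(r),\qquad r^2=q_1^2+q_2^2+q_3^2,
\end{equation}
where $g>0$ and $V$ is the elastic energy. The angular momentum $L=q_1\dot q_2-q_2\dot q_1$ is conserved, so one more integral is needed for Liouville integrability. Motions in a fixed vertical plane form the \emph{planar system}, which has two degrees of freedom.

Earlier work on integrability concerns the family
\begin{equation}\label{eq:cubic}
V=\tfrac12k(r-1)^2-\tfrac13a(r-1)^3,\qquad g=1 .
\end{equation}
For the classical case $a=0$, obstructions were found by Churchill, Delgado and Rod \cite{CDR} with the Ziglin theory \cite{Z82}, and by Morales-Ruiz and Ramis \cite{MR} with differential Galois theory. Maciejewski, Przybylska and Weil \cite{MPW} added the cubic term and obtained the following result.

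\begin{theorem}\label{thm:MPW}
If system \eqref{eq:H}, \eqref{eq:cubic} is Liouville integrable with complex meromorphic first integrals, then $k=-a$.
\end{theorem}

They left the line $k=-a$ open. Mart\'{\i}nez and Sim\'o \cite{MS} settled it by means of third order variational equations.

\begin{theorem}\label{thm:MS}
For $k=-a\neq0$, system \eqref{eq:H}, \eqref{eq:cubic} is not Liouville integrable with complex meromorphic first integrals.
\end{theorem}

These theorems treat one special law of elasticity. They also do not exclude integrals which are analytic on the real phase space only. Our purpose is to deal with both restrictions.

By the complex phase space we mean the set of $(\bq,\dot\bq,r)\in\C^7$ with $r^2=\bq\cdot\bq$, where $r$ is neither zero nor a pole of $V$. The first result is a complete classification.

\begin{theorem}\label{thm:main}
Let $V$ be meromorphic on $\C\setminus\{0\}$. System \eqref{eq:H} is Liouville integrable with first integrals meromorphic on the complex phase space if and only if
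\begin{equation}\label{eq:lag}
V=c_0+c_1r^2+\frac{c_2}{r}
\end{equation}
for some constants $c_0,c_1,c_2$. The same holds for the planar system.
\end{theorem}

The integrability of \eqref{eq:lag} is classical. It is a case of the Lagrange problem of two centres with an elastic force or, for $c_1=0$, of the Stark problem; see \cite{CFK}. The new assertion is that there are no other cases. In particular all polynomial springs other than $c_0+c_1r^2$ are non-integrable, and so are the Lennard-Jones, Morse and Toda springs.

A function is \emph{real-meromorphic} if it is locally a quotient of real-analytic functions. The second result strengthens the conclusion of Theorems~\ref{thm:MPW} and~\ref{thm:MS}.

\begin{theorem}\label{thm:real}
Let $V$ be real-analytic near $r=0$ and not even. For every $E>V(0)$ and all small $r_0>0$, each real-meromorphic first integral of the planar system on $\{H=E,\ 0<r<r_0\}$ is constant. For no $r_0>0$ is system \eqref{eq:H} Liouville integrable with real-meromorphic first integrals on $\{0<r<r_0\}$.
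\end{theorem}

The odd part of \eqref{eq:cubic} is $-(k+a)r-ar^3/3$, so Theorem~\ref{thm:real} applies whenever $(k,a)\neq(0,0)$. The usual passage from complex to real non-integrability relies on real separatrices of unstable equilibria, see for example \cite{MP}. Here no equilibrium is required. The assumption that $V$ is not even cannot simply be dropped (Remark~\ref{rem:even}).

Section~2 collects known facts and proves two lemmas on invariants of maps. In Section~3 we reduce the problem to the plane and derive the equations used later. Theorem~\ref{thm:main} is proved in Section~4 and Theorem~\ref{thm:real} in Section~5. Neither proof uses Theorem~\ref{thm:MPW} or~\ref{thm:MS}.

\section{Theory}

We start with the Morales-Ramis criterion \cite{MR}.

\begin{theorem}\label{thm:MR}
If a complex Hamiltonian system is meromorphically Liouville integrable near a non-equilibrium phase curve, then the differential Galois group of the normal variational equations along this curve has Abelian identity component.
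\end{theorem}

This group is algebraic and contains the monodromy group.

\begin{remark}\label{rem:sl2}
A proper algebraic subgroup of $\mathrm{SL}(2,\C)$ is triangularisable, or conjugate to a group of diagonal and antidiagonal matrices, or of order at most $120$; see \cite{K}. Let $T_1,T_2\in\mathrm{SL}(2,\C)$ be close enough to the identity, with $T_1T_2-T_2T_1$ invertible. They have no common eigenvector, which excludes the first case. They do not commute and have non-zero traces, which excludes the second. A matrix of order at most $120$ close to the identity is the identity, which excludes the third. So no proper algebraic subgroup contains both.
\end{remark}

For essential singularities we need the main theorem of the Wiman-Valiron theory \cite{H} in the following form.

\begin{theorem}\label{thm:WV}
Let $f$ be a transcendental entire function. There are complex numbers $R_j\to\infty$ and integers $N_j\to+\infty$ such that $|f(R_j)|=\max_{|r|=|R_j|}|f(r)|$ and $f(R_je^{\sigma/N_j})/f(R_j)\to e^\sigma$ locally uniformly in $\sigma\in\C$.
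\end{theorem}

Let $X_A$ denote the Hamiltonian vector field of a function $A$ on $\C^2$. The next lemma rests on the observation of Ghys \cite{G} that iterated commutators of holomorphic maps close to the identity converge to the identity; see also \cite{LR}.

\begin{lemma}\label{lem:comm}
Let $M_i=\id+\eps X_{A_i}+O(\eps^2)$, $i=1,2$, be area preserving holomorphic maps defined on a ball in $\C^2$ and holomorphic in $\eps$. Assume that they have a common non-constant meromorphic invariant for all small $\eps$ outside a countable set. Let $C_0,C_1$ be iterated Poisson brackets of $A_1,A_2$ (the $A_i$ themselves are allowed), and put $C_{j+1}=\{C_{j-1},C_j\}$. Then some $C_j$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose not. Then no $C_j$ is constant. Let $N_0,N_1$ be the iterated commutators of $M_1,M_2$ corresponding to $C_0,C_1$, and put $N_{j+1}=[N_{j-1},N_j]$.

The Cauchy inequalities give an absolute constant $c$ with the following property \cite{G,LR}. If two holomorphic maps are within $\delta',\delta''\le\sigma/c$ of the identity on a ball of radius $R>\sigma$, then their commutator is defined and within $c\delta'\delta''/\sigma$ of the identity on the ball of radius $R-\sigma$. Use $\sigma=2^{-j-2}R$ at step $j$. By induction, for a small $\delta$ and all small $\eps$, every $N_j$ is defined on one fixed ball and is within $4^{-j}\delta$ of the identity there.

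We have $N_j=\id\pm\eps^{m_j}X_{C_j}+O(\eps^{m_j+1})$ for some integers $m_j$. Hence, outside a countable set of $\eps$, no $N_j$ is the identity. Fix such an $\eps$ for which an invariant $F$ exists. Near a generic point choose canonical coordinates $(F,T)$. For large $j$ the map $N_j$ has the form $(F,T)\mapsto(F,T+\tau_j(F))$ there. Such maps commute, so $N_{j+1}=\id$ for large $j$, a contradiction.
\end{proof}

Formal invariants of maps with a curve of fixed points usually diverge; compare \cite{V}. We show that convergence at one point spreads along the whole curve. The proof uses analytic discs, as in the edge-of-the-wedge theorem.

\begin{lemma}\label{lem:cont}
Let $n\geq1$, and let
\begin{equation}\label{eq:form}
M(x,p)=\bigl(x+p^na(x)+O(p^{n+1}),\ p+p^{n+1}b(x)+O(p^{n+2})\bigr)
\end{equation}
be continued analytically along a path in $\{p=0\}$ on which $a\neq0$. Then every holomorphic $M$-invariant germ $F$ at the initial point can be continued along this path.
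\end{lemma}

\begin{proof}
Choose $B$ with $B'=b/a$ and use the local coordinates $\int e^{-nB}dx/a$ and $pe^{-B}$. In them $a=1$ and $b=0$. We may assume that $F$ is given at the origin and that $M$ is defined for $|x|<4R$ and small $p$. Here $R$ is uniform along the path and independent of $F$, so it suffices to extend $F$ to a neighbourhood of $\{|x|<R,\ p=0\}$.

If $j$ is an integer and $|x|,|x+jp^n|<3R$, then summing the errors gives
\[
M^j(x,p)=\bigl(x+jp^n+O(p),\ p+O(p^2)\bigr).
\]
Let $F$ be holomorphic for $|x|,|p|<\delta<R$, and fix $\eta>0$ much smaller than $\delta$. For $|p|$ near $\eta$, extend $F$ by the formula $F\circ M^j$, where $j$ is any integer with $|x+jp^n|<\delta/2$. Such integers are consecutive, so by invariance the choice does not matter. This defines $F$ holomorphically near the set $\{|p|=\eta,\ x\in\R p^n,\ |x|\le2R\}$. Put
\[
\Phi(x,p,e)=\frac1{2\pi i}\oint_{|q|=\eta}F\Bigl(x+e\,\frac{q^{2n}-p^{2n}}{\eta^{2n}},\,q\Bigr)\frac{dq}{q-p}.
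\]
For $|q|=\eta$ we have $x+\bar xq^{2n}/\eta^{2n}\in\R q^n$. Hence $\Phi$ is holomorphic near the connected set $\{(x,0,\bar x):|x|<R\}$. Near the origin $\Phi=F(x,p)$ by the Cauchy formula. Therefore $\partial_e\Phi\equiv0$, and $\Phi(x,p,\bar x)$ is the required holomorphic extension.
\end{proof}

\section{Particular solutions and reduced equations}

A change of the unit of time multiplies $g$ and $V$ by the same constant, so from now on $g=2$. We first show that it is enough to study the planar system.

\begin{lemma}\label{lem:plane}
Consider either the complex phase space, or the real domain $\{0<r<r_0,\ H\in J\}$, where the open interval $J$ lies above the values of $V-2q_3$ for $r<r_0$. If every meromorphic integral of the planar system there is functionally dependent on $H$, then system \eqref{eq:H} is not meromorphically Liouville integrable there.
\end{lemma}

\begin{proof}
The smooth part of $\mathcal Z=\{L=0\}$ is connected. The phase spaces of the vertical planes, labelled by the azimuth $\varphi$, fill a dense open part of it. Call an integral \emph{regular} if it has no pole along $\mathcal Z$. For every integral $F$, one of $F$ and $1/F$ is regular. By assumption, the restriction of a regular integral to $\mathcal Z$ is locally a function $f(H,\varphi)$.

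Suppose that $f$ never depends on $\varphi$. Evaluating $F$ on a curve in $\mathcal Z$ parametrised by $H$, with $\bq$ fixed, shows that $f$ is meromorphic on the whole range of $H$. So $(F-f(H))/L$ is again a regular integral. Iterating, we see that $dF\wedge dH\wedge dL$ vanishes to infinite order on $\mathcal Z$, hence identically. Thus there are no three independent integrals.

Otherwise some regular integral $G$ has $\{L,G\}\not\equiv0$ on $\mathcal Z$. The derivation $\partial=\{\cdot,G\}/\{L,G\}$ preserves regular integrals and satisfies $\partial L=1$, $\partial H=\partial G=0$. For regular $F$, all the Taylor coefficients $\partial^jF|_{\mathcal Z}$ are locally functions of $H$ and $G$. So every integral is locally a function of $H,G,L$. If there were three independent commuting integrals, then $G$ and $L$ would locally be functions of them, and $\{L,G\}=0$. This is a contradiction.
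\end{proof}

We use two families of particular solutions. The first consists of the vertical motions $q_3=r$, for which $\dot r^2=2(E-V+2r)$. In polar coordinates their normal variational equations are, as in \cite{MPW},
\begin{equation}\label{eq:nve}
\dot\Theta=P_\Theta/r^2,\qquad \dot P_\Theta=-2r\Theta .
\end{equation}

The second family consists of complex parabolas of free fall, which appear in a limit. In the plane $q_2=0$ put $U=q_3+iq_1$ and $W=q_3-iq_1$. Then
\[
r^2=UW,\qquad \ddot U=2-UV'(r)/r,\qquad 2H=\dot U\dot W-2(U+W)+2V .
\]
On the level $2H=h\neq0$ put $\eps=1/h$ and
\[
U=hu,\qquad \dot U=h^{3/2}/p,\qquad W=\eps p^2y,\qquad r=p\varrho,\qquad \varrho^2=uy .
\]
Then $\dot u=h^{1/2}/p$. We take $u$ as time and eliminate $\dot W$ by the energy relation. This gives
\begin{equation}\label{eq:yp}
\frac{dy}{du}=1+2u+6\eps^2p^2y-2\eps(V+rV'),\qquad
\frac{dp}{du}=-2\eps^2p^3+\eps\,\frac{prV'}{y}.
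\end{equation}
With $\zeta=y-u^2-u$, the system is canonical:
\begin{equation}\label{eq:K}
\frac{d\zeta}{du}=\frac{\partial K}{\partial p},\qquad
\frac{dp}{du}=-\frac{\partial K}{\partial\zeta},\qquad
K=2\eps^2p^3y-2\eps pV(p\varrho).
\end{equation}
For $\eps=0$ both $\zeta$ and $p$ are constant, and the phase curves are the cubics
\[
\Gamma_\zeta:\quad\varrho^2=u(u^2+u+\zeta)=u(u-e_1)(u-e_2),\qquad
e_{1,2}=\tfrac12\bigl(-1\pm\sqrt{1-4\zeta}\bigr).
\]
Let $\gamma$ be a loop on $\Gamma_\zeta$ which avoids $\varrho=0$ and the poles of $V(p\varrho)$. Continuing the solutions of \eqref{eq:K} along $\gamma$ gives an area preserving \emph{holonomy map} of a section $u=\mathrm{const}$,
\[
M_\gamma=\id-2\eps X_{I_\gamma}+O(\eps^2),\qquad I_\gamma(\zeta,p)=p\oint_\gamma V(p\varrho)\,du .
\]
Suppose that the planar system has an \emph{additional integral}, that is, a meromorphic integral on its complex phase space which is independent of $H$. For all but countably many $h$, it restricts to a non-constant invariant of all the $M_\gamma$. Any two loops can be joined to a common base point, so Lemma~\ref{lem:comm} applies to any two of the functions $I_\gamma$.

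To use this, put $w=1/p$, $\lambda=p\zeta$ and $\mu=\lambda-\lambda_0$ with a constant $\lambda_0$. Since $\{w,\mu\}=w$,
\begin{equation}\label{eq:mono}
\{w^a\mu^b,w^c\mu^d\}=(ad-bc)\,w^{a+c}\mu^{b+d-1}.
\end{equation}
Let $(x_1,x_2)$ be $(w,\mu)$ or, when $\lambda_0=0$, one of the pairs $(p^{\pm1},\zeta)$. We say that a function has \emph{leading monomial} $x_1^ax_2^b$ if it is a Laurent series $x_1^a(f(x_2)+O(x_1))$ with $f(x_2)\sim cx_2^b$, $c\neq0$, as $x_2\to0$ in an open sector. Such asymptotics can be differentiated in smaller sectors. So the leading monomial of a bracket is the bracket of the leading monomials, provided that the latter is not zero.

\begin{lemma}\label{lem:crit}
Suppose that two of the functions $I_\gamma$ have leading monomials $\mu^\kappa$ and $w^N$, where $\kappa\in\R\setminus\{0,1\}$ and $N\neq0$. Then the planar system has no additional integral.
\end{lemma}

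\begin{proof}
Call these functions $A$ and $B$. Let $\mathsf f_0=0,\ \mathsf f_1=1,\dots$ be the Fibonacci numbers. Choose an integer $l\geq1$ such that $l|\kappa-1|$ is not one of them. Put $C_0=B$, and let $C_1$ be the $l$-fold bracket $\{A,\dots\{A,B\}\dots\}$. By \eqref{eq:mono}, its leading monomial is $w^N\mu^{l(\kappa-1)}$.

Define $(a_j,b_j)$ by the Fibonacci recurrence, starting from $(N,-1)$ and $(N,l(\kappa-1)-1)$. We claim that $C_j$ has leading monomial $w^{a_j}\mu^{1+b_j}$. This follows by induction from \eqref{eq:mono}, because the coefficient arising in $\{C_{j-1},C_j\}$ is
\[
(a_{j-1}-a_j)+(a_{j-1}b_j-a_jb_{j-1})=-N\mathsf f_{j-1}\pm Nl(\kappa-1)\neq0 .
\]
So no $C_j$ vanishes, and Lemma~\ref{lem:comm} excludes an additional integral.
\end{proof}

\section{Non-integrability for a meromorphic elastic potential}

In the three lemmas of this section, $V$ is meromorphic on $\C\setminus\{0\}$ and the planar system is assumed to have an additional integral.

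\begin{lemma}\label{lem:poles}
$V$ has no poles in $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $c\neq0$ be a pole of order $m$. With $s=pu$ we have
\[
r^2=ws^3+s^2+\lambda s,\qquad I_\gamma=\oint_\gamma V\,ds .
\]
For small $w$ and $\lambda^2+4c^2\neq0$, there are three points on this curve with $r=c$. Two stay finite as $w\to0$, and the third has $u$ near $-1$. Let $A$ be the integral over a small loop around one of the first two, and $B$ the integral around the third. We use $(x_1,x_2)=(w,\mu)$ with $\lambda_0=2ic$.

The function $A$ is holomorphic at $w=0$, where it equals
\[
2\pi i\operatorname{Res}_{r=c}\frac{2rV(r)}{\sqrt{\lambda^2+4r^2}} .
\]
As $\mu\to0$, the dominant term comes from the $(m-1)$th derivative of $(\lambda^2+4r^2)^{-1/2}$. So $A$ has leading monomial $\mu^{1/2-m}$.

Near the third point, the equation $u^3+u^2+\zeta u=w^2r^2$ gives $u=\sum_j\Phi_j(\zeta)(wr)^{2j}$ with holomorphic $\Phi_j$. Hence
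\[
B=\sum_{j\geq1}w^{2j-1}\Phi_j(w\lambda)\oint V\,d(r^{2j}).
\]
For $\zeta=0$, the function $x=u+1$ satisfies $x=(wr)^2(1-x)^{-2}$, so $\Phi_j(0)>0$ for all $j\geq1$. The integrals $\oint V\,d(r^{2j})$ do not all vanish, because $V(r)(r^2-c^2)^{m-1}d(r^2)$ has a non-zero residue at $c$. Thus $B$ has leading monomial $w^N$ with $N$ odd. This contradicts Lemma~\ref{lem:crit}.
\end{proof}

\begin{lemma}\label{lem:growth}
$V$ is a Laurent polynomial containing no power of $r$ higher than the third.
\end{lemma}

\begin{proof}
Suppose not, and put $\mathcal V=V-2r$. There is a sequence of pairs $(R,\nu)$ with $\nu\neq0$ such that, with $E=\mathcal V(R)$,
\[
\mathcal V(Re^{\nu\sigma})/E\to e^\sigma\ \text{locally uniformly},\qquad R/E\to0,\qquad \nu\to\nu_0\in[0,\tfrac14].
\]
Indeed, for a pole of order $N\geq4$ at infinity take $\nu=1/N$ and $R\to\infty$. For an essential singularity at $\infty$ or at $0$, apply Theorem~\ref{thm:WV} to the corresponding half of the Laurent series, with $\nu=\pm1/N_j$.

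Consider \eqref{eq:nve} at the energy $E$. The substitution $r=Re^{\nu\sigma}$, $P_\Theta=\sqrt{-2R^3}\,\Lambda$ gives
\begin{equation}\label{eq:scaled}
d\Theta=\delta e^{-\nu\sigma}\Lambda\,\omega,\qquad
d\Lambda=\delta e^{2\nu\sigma}\Theta\,\omega,
\end{equation}
where
\[
\delta=\nu\sqrt{-R/E}\to0,\qquad
\omega=\frac{d\sigma}{\sqrt{1-\mathcal V/E}}\to\omega_0=\frac{d\sigma}{\sqrt{1-e^\sigma}} .
\]
Take loops around the segments $[0,2\pi i]$ and $[2\pi i,4\pi i]$ with a common base point. Eventually each encloses two branch points, so it is closed on the phase curve. Let $T_1,T_2$ be the monodromy matrices. They tend to the identity.

Up to sign, the integral of $e^{z\sigma}\omega_0$ over the first loop is
\[
\Pi(z)=2(e^{2\pi iz}-1)\,\frac{\Gamma(z)\Gamma(1/2)}{\Gamma(z+1/2)} .
\]
For $\operatorname{Re}z>0$ this follows by pushing the contour to $\sigma=-\infty$, and both sides are entire. The integral over the second loop is $\pm e^{2\pi iz}\Pi(z)$. Note that $\Pi(z)\neq0$ for $-1/2<z<1$.

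Now regard $\delta$ and $\nu$ in \eqref{eq:scaled} as parameters independent of $\omega$. Then $T_1T_2-T_2T_1$ is entire in $(\delta,\nu)$ and divisible by $\delta^2$. It is also divisible by $\nu$, since for $\nu=0$ the coefficient matrix is a scalar form times a constant matrix. The quotient by $\delta^2\nu$ converges locally uniformly as $\omega\to\omega_0$. Computing it at $\delta=0$ from the first order terms of $T_1,T_2$, we find that along our sequence
\[
\frac{T_1T_2-T_2T_1}{\delta^2\nu}\to
\pm\Pi(-\nu_0)\Pi(2\nu_0)\,\frac{e^{4\pi i\nu_0}-e^{-2\pi i\nu_0}}{\nu_0}
\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
where the fraction on the right means $6\pi i$ if $\nu_0=0$. The limit is invertible. By Remark~\ref{rem:sl2}, the Galois group is eventually $\mathrm{SL}(2,\C)$. This contradicts Theorem~\ref{thm:MR}.
\end{proof}

\begin{lemma}\label{lem:laurent}
$V=\sum V_jr^j$ contains no power $j\le-2$ and no positive odd power.
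\end{lemma}

\begin{proof}
We have
\[
I_\gamma=\sum_jV_jp^{j+1}\phi_j^\gamma(\zeta),\qquad \phi_j^\gamma=\oint_\gamma\varrho^j\,du,
\]
and $\phi_j^\gamma=0$ for even $j\geq0$. Let $\zeta\to0$ in a thin sector around the positive axis, so that $e_1\sim-\zeta$ and $e_2\to-1$. Let $\gamma_1$ surround the segment $[e_1,0]$, and let $\gamma_2$ surround $[e_2,e_1]$. Below, $c$ denotes non-zero constants.

Suppose that the lowest power in $V$ is $n\le-2$, and use $(x_1,x_2)=(p,\zeta)$. Deform $\gamma_1$ to the circle $|u|=1/2$, and $\gamma_2$ to the line $u=-\zeta(\frac12+i\tau)$, $\tau\in\R$. The residue theorem and dominated convergence give
\[
\phi_n^{\gamma_1}\to\pm2\pi i\binom{n/2}{-n-1}\neq0,\qquad
\phi_n^{\gamma_2}\sim c\,\zeta^{n+1}\int_\R(\tfrac14+\tau^2)^{n/2}d\tau .
\]

Suppose instead that the highest odd power is $n\geq1$, and use $(x_1,x_2)=(1/p,\zeta)$. Shrinking the loops onto the segments gives
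\begin{equation}\label{eq:periods}
\phi_n^{\gamma_1}\sim c\,\zeta^{n+1},\qquad
\phi_n^{\gamma_2}\to\pm2\int_{-1}^0u^n(1+u)^{n/2}du\neq0 .
\end{equation}

In both cases the two leading monomials are $\lambda^{n+1}$ and $w^{-n-1}$, with $n+1\neq0,1$. This contradicts Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Lemmas~\ref{lem:plane}, \ref{lem:poles}, \ref{lem:growth} and~\ref{lem:laurent}. Conversely, let $V$ be given by \eqref{eq:lag}. Put $\mathbf L=\bq\times\dot\bq$ and $\mathbf A=\dot\bq\times\mathbf L+c_2\bq/r$. Then
\[
\dot A_3=-2c_1(\bq\times\mathbf L)_3-g(q_1\dot q_1+q_2\dot q_2),\qquad
\frac{d}{dt}(\mathbf L\cdot\mathbf L)=-2g(\bq\times\mathbf L)_3 .
\]
Hence
\[
F=gA_3+\tfrac12g^2(q_1^2+q_2^2)-c_1\,\mathbf L\cdot\mathbf L
\]
is an integral, and it commutes with $L$. In a vertical plane, its part quadratic in the velocity is non-zero but vanishes for radial velocities. So $F$ is independent of $H$ there, and $H,L,F$ are independent in space.
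\end{proof}

\section{Non-integrability in the real domain}

We now prove Theorem~\ref{thm:real}. By Lemma~\ref{lem:plane}, only the planar statement needs proof. Normalise $V(0)=0$ and fix $h=2E>0$, so that $\eps$ is no longer small. Write $V=\sum V_jr^j$, and let $n$ be the smallest odd index with $V_n\neq0$.

The proof has two parts. We first show that a real integral is invariant under the holonomy around collisions with the suspension point. We then continue it to a second, complex, collision, where it cannot have this property.

Put $u=\alpha^2$, $y=\beta^2$, $\varrho=\alpha\beta$ and $du=2\varrho\,d\tau$. This is a form of the Levi-Civita regularisation. System \eqref{eq:yp} becomes a holomorphic vector field
\begin{equation}\label{eq:LC}
\alpha'=\beta,\qquad\beta'=\alpha+O_3,\qquad p'=O_2,
\end{equation}
where $O_j$ denotes terms of order at least $j$ in $(\alpha,\beta)$.

The points $(0,0,p_0)$ are equilibria with eigenvalues $1,-1,0$. Their unstable and stable separatrices depend holomorphically on $p_0$ and fill two surfaces $\cW^+$ and $\cW^-$. By the symmetry $(\alpha,\beta)\mapsto(-\alpha,-\beta)$, these have the form $y=uY^\pm(u,p)$, with $Y^\pm$ holomorphic, $Y^\pm(0,p)=1$ and $\varrho\sim\pm u$.

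Fix a small $u_0>0$. Let $\Sigma^\pm$ be the sections $u=u_0$ on the sheets $\varrho\approx\pm u_0$, and let $M$ be the holonomy of $\Sigma^+$ along the circle $|u|=u_0$.

\begin{lemma}\label{lem:twist}
There are coordinates $(P,Z)$ on $\Sigma^+$, defined near the disc $\{|P|\le2h,\ Z=0\}$, with the following properties. The point $(p_0,0)$ lies on the separatrix of $(0,0,p_0)$, the ratio $p/P$ is holomorphic and non-zero, and
\begin{equation}\label{eq:twist}
M(P,Z)=\bigl(P\,(1+(PZ)^nA),\ Z\,(1+(PZ)^nB)\bigr).
\end{equation}
Here $A$ and $B$ are holomorphic, and $A(P,0)=-B(P,0)=A_0$ is a non-zero constant.
\end{lemma}

\begin{proof}
The variables $\ell=y-uY^+(u,p)$ and $p$ are canonical. Since $\ell=0$ is invariant, their Hamiltonian is $K-K|_{\ell=0}=\sum_{j\geq1}K_j(u,p)\ell^j$. The term $V_mr^m$ contributes to $K_j$ the expression
\[
-2\eps V_m\binom{m/2}{j}p^{m+1}u^{m-j}(Y^+)^{m/2-j},
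\]
and the term $2\eps^2p^3y$ affects only $K_1$. A non-zero contribution requires either $m$ odd and $m\geq n$, or $m$ even and $m\geq2j$. Hence $K_1,\dots,K_n$ are holomorphic at $u=0$, and all other $K_j$ are divisible by $p^{n+1}$. Moreover $K_{n+1}$ has a simple pole at $u=0$ with residue $cp^{n+1}$, where $c=-2\eps V_n\binom{n/2}{n+1}\neq0$.

The flow of $\sum_{j\le n}K_j\ell^j$ is holomorphic for $|u|\le u_0$ and preserves $\ell=0$ and $p=0$. Let $(P,Z)$ be the initial values of $(p,\ell)$ at $u=0$ for this flow. In these variables the Hamiltonian is $(PZ)^{n+1}R(u,P,Z)$, where $R$ is holomorphic near $|u|=u_0$, and $R(u,P,0)-c/u$ is holomorphic for $|u|\le u_0$. Integrating Hamilton's equations around the circle gives \eqref{eq:twist} with $A_0=-2\pi i(n+1)c$.
\end{proof}

Next we describe the passage from $\Sigma^-$ to $\Sigma^+$. Near $(0,0,p_0)$ choose coordinates $(\xi,\eta,\theta)$ such that $\cW^-=\{\xi=0\}$, $\cW^+=\{\eta=0\}$, and $\theta$ is constant on the separatrices. Then
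\[
\xi'=\xi(1+O_1),\qquad\eta'=-\eta(1+O_1),\qquad\theta'=O(\xi\eta).
\]
Following the separatrices, identify $\Sigma^-$ with a section $\eta=\eta_0$ and $\Sigma^+$ with a section $\xi=\xi_0$, where $\xi_0,\eta_0$ are small.

Start at $(\xi,\theta)\in\Sigma^-$, with $\xi$ small and $\arg\xi$ bounded. Use $\log\xi$ as time and go along the straight segment to $\log\xi_0$. Since $d\log\eta/d\log\xi=-1+O_1$, the modulus of $\eta$ decays exponentially while that of $\xi$ grows exponentially. So the integral of the term $O_1$ is bounded, $\xi\eta$ changes by a bounded factor, and $\theta$ changes by $O(\xi\log\xi)$.

We obtain the \emph{Dulac map} $D:\Sigma^-\to\Sigma^+$. It is holomorphic for small $\xi$ in any sector of finite opening on the Riemann surface of $\log\xi$. In such a sector, $D(\xi,\theta)\to(0,\theta)$ uniformly as $\xi\to0$.

\begin{lemma}\label{lem:dulac}
Let $F^\pm$ be meromorphic germs on $\Sigma^\pm$ at the two separatrices of $(0,0,p_0)$. If $F^-=F^+\circ D$ in some sector, then $F^+\circ M=F^+$.
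\end{lemma}

\begin{proof}
The identity extends analytically to all sectors. Changing the initial value of $\log\xi$ by $-2\pi i$ is the same as changing its final value by $2\pi i$. This composes $D$ with the holonomy of a full turn of $\xi$, which is a double turn of $u$. Since $F^-$ is single-valued, $F^+\circ M^2=F^+$.

Thus $G=F^+\circ M-F^+$ satisfies $G\circ M=-G$. By \eqref{eq:twist}, composition with $M$ preserves the first coefficient of a Laurent series in $Z$. Hence $G=0$.
\end{proof}

From now on we assume that there is a non-constant real-meromorphic integral on the connected set $\{H=E,\ 0<r<r_0\}$.

\begin{lemma}\label{lem:germ}
$M$ has a non-constant holomorphic invariant $F$ near $P=Z=0$.
\end{lemma}

\begin{proof}
A real orbit through the suspension point has $|\dot U|=h^{1/2}$ there. Its incoming and outgoing halves lie on the separatrices of an equilibrium with $|p_0|=h$, and every such $p_0$ occurs. Our integral is meromorphic in complex neighbourhoods of both halves. Transport along the separatrices gives germs $F^\pm$ on $\Sigma^\pm$.

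On real orbits $d\tau=h^{1/2}dt/(2r)$ is real, so nearby real orbits pass the equilibrium according to a branch of $D$. Those on one side of the collision orbits cut $\Sigma^-$ in a totally real surface lying in a sector. The identity $F^-=F^+\circ D$ holds on this surface, hence in the sector. By Lemma~\ref{lem:dulac}, $F^+$ is $M$-invariant, so it does not depend on the path of transport. The germs therefore glue to a non-constant invariant $F$, meromorphic near the circle $\{|P|=h,\ Z=0\}$.

Replacing $F$ by $1/F$ if necessary and changing the radius slightly, we may assume that $F=\sum_{j\geq0}f_j(P)Z^j$ is holomorphic near the circle. Suppose that $f_0,\dots,f_{j-1}$ extend holomorphically to the disc it bounds. By \eqref{eq:twist}, the coefficient of $Z^{j+n}$ in $F\circ M-F=0$ gives
\begin{equation}\label{eq:rec}
A_0P^n\,(Pf_j'-jf_j)=P^n\chi_j(P),
\end{equation}
where $\chi_j$ is holomorphic in the disc and $\chi_0=0$. The operator $P\,d/dP-j$ multiplies each negative power of $P$ by a non-zero number. So the Laurent series of $f_j$ contains no negative powers.

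By induction all $f_j$ extend to the disc. By the maximum principle, their Cauchy bounds on the circle hold in the disc. Hence the series for $F$ converges near the origin.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:real}]
\emph{Step 1: continuation along $p=0$.} The set $p=0$ is invariant under \eqref{eq:K}, and its phase curves are the cubics $\Gamma_\zeta$. The terms of $K$ which are even in $\varrho$ generate, for bounded $u,\zeta$ and small $p$, a single-valued flow of the form $(\zeta+O(p^2),\,p+O(p^3))$. After removing this flow, the Hamiltonian is $-2\eps V_np^{n+1}\varrho^n+O(p^{n+2})$. So the holonomy along any loop $\gamma\subset\Gamma_\zeta\setminus\{\varrho=0\}$ has the form \eqref{eq:form}, with
\[
x=\zeta,\qquad a=-2\eps(n+1)V_n\,\phi_n^\gamma(\zeta).
\]
For $M$ the loop is $\gamma_1$, and $a\not\equiv0$ by \eqref{eq:periods}.

Move $\zeta$ from a small positive value along the real axis, once around $1/4$, and back, making small detours around the zeros of $a$. By Lemma~\ref{lem:cont}, $F$ continues along this path. The roots $e_1$ and $e_2$ are exchanged, so $\gamma_1$ becomes a loop $\gamma'$ surrounding an arc from $0$ to $e_2$ which passes on one side of $e_1$. The continued $F$ is invariant under $M_{\gamma'}$. As $\zeta\to0$,
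\begin{equation}\label{eq:limit}
\phi_n^{\gamma'}\to\pm2\int_{-1}^0u^n(1+u)^{n/2}du\neq0 .
\end{equation}

\emph{Step 2: the second collision.} In the $u$-plane, $\gamma'$ is the product of two loops based at $u_0$, each of which changes the sheet. One goes around $e_2$ and stays in $|u|\geq u_0$. It defines a map $T:\Sigma^+\to\Sigma^-$ which is biholomorphic near $\zeta=p=0$ and preserves $\zeta$ on $p=0$. The other goes along the positive axis and around $0$. On the curve $\beta^2=\alpha^4+\alpha^2+\zeta$ with $\zeta>0$, it is homotopic to the real orbit of \eqref{eq:LC} from $\alpha=-\sqrt{u_0}$ to $\alpha=\sqrt{u_0}$ with $\beta>0$. So it defines a Dulac map $D$ near $p_0=0$, and $M_{\gamma'}^{\pm1}=D\circ T$.

Put $N=T\circ D$ and $G=F\circ T^{-1}$, so that $G\circ N=G$. On $\Sigma^-$ use the coordinates $p$ and $x=y-u_0Y^-(u_0,p)$, in which $\cW^-=\{x=0\}$. Let
\[
S=\{0<|x|<x_0,\ -\pi/2<\arg x<3\pi/2\}.
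\]
For small $x_0$, the map $N$ is holomorphic and bounded on the product of $S$ and a fixed disc in $p$, and it converges uniformly as $x\to0$. It has the form \eqref{eq:form}. By the Cauchy inequalities in $p$, the coefficient $b$ and the remainders are bounded uniformly on $S$, and $a(x)$ has a limit as $x\to0$. This limit is non-zero by \eqref{eq:limit}. After multiplying $p$ by a constant and decreasing $x_0$, we have $|a-1|<1/100$ on $S$.

By Lemma~\ref{lem:cont}, $G$ is holomorphic and invariant near $S\times\{0\}$. Invariance shows that $G(x,0)$ is constant, and we take this constant to be zero. Write $G=p^m(f(x)+O(p))$ with $m\geq1$ and $f\not\equiv0$. Then $af'+mbf=0$, so $f$ has no zeros in $S$. Consequently, over any compact subset of $S$,
\begin{equation}\label{eq:size}
c\,|p|^m\le|G|\le C\,|p|^m\qquad\text{for small }p,
\end{equation}
with positive constants $c,C$.

\emph{Step 3: extension up to the collision.} Put
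\begin{gather*}
\Omega=\{0<|p|<p_1,\ |\arg p|<1/(100n)\},\\
S_+=\{0<|x|<x_0/4,\ |\arg x-\pi/4|<\pi/2\},\\
S_-=\{0<|x|<x_0/4,\ |\arg x-3\pi/4|<\pi/2\}.
\end{gather*}
Consider an orbit of $N$ starting with $p\in\Omega$. During $x_0/|p|^n$ steps over $S$, the logarithm of its second coordinate changes by $O(x_0)$. If $x_0$ and then $p_1$ are small, each step therefore adds $|p|^n(1+e)$ to $x$, with $|e|<1/10$.

A forward orbit from $S_+\times\Omega$ thus stays over $S$. After $j$ steps, with $x_0/4\le j|p|^n\le x_0/2$, it lies over a fixed compact subset of $S$, where $G$ is defined if $p_1$ is small. So $G_+=G\circ N^j$ does not depend on the choice of such $j$. It is holomorphic and invariant on $S_+\times\Omega$.

The same works backwards. If the disc $\bigl|x'-x+|p|^n\bigr|\le|p|^n/2$ lies in $S$, apply Rouch\'e's theorem on its product with the disc $|p'-p|\le|p|/(1000n)$. It gives a unique preimage $(x',p')$ of $(x,p)$ there, which depends holomorphically on $(x,p)$. This applies along backward orbits from $S_-$. It also applies when $|x|<|p|^n/10$, and then $x'\in S_-$. Hence $G_-=G\circ N^{-j}$ is holomorphic on
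\[
\{(x,p):\ p\in\Omega,\ \ x\in S_-\ \text{or}\ |x|<|p|^n/10\}.
\]
For $x$ in a compact part of $S_+\cap S_-$ and very small $p$, both $G_+$ and $G_-$ equal $G$. So $G_+=G_-$ on the connected set $(S_+\cap S_-)\times\Omega$.

\emph{Step 4: the contradiction.} Let $p>0$ be small. The limit point $N(0,p)$ lies in $S_+\times\Omega$. So $G_-$ is holomorphic at $(0,p)$, and $G_+\circ T$ is holomorphic at $D(0,p)$. In a sector near $(0,p)$ we have
\[
G_-=G_+=G_+\circ N=(G_+\circ T)\circ D .
\]
By Lemma~\ref{lem:dulac}, $G_+\circ T$ is $M$-invariant. By the computation \eqref{eq:rec} with $j=0$, it is constant along $Z=0$. Therefore $G_+(N(0,p))$ does not depend on $p$. But by \eqref{eq:size} it is non-zero and tends to zero as $p\to0$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
For the family \eqref{eq:cubic}, $n=1$ if $k\neq-a$, and $n=3$ if $k=-a\neq0$. By \eqref{eq:twist}, the holonomy around a collision first differs from the identity at order $n$. This matches the orders of the variational equations used in \cite{MPW} and \cite{MS}.
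\end{remark}

\begin{remark}\label{rem:even}
The classification in Theorem~\ref{thm:main} is false for real-analytic integrals. Take $V=e^{-r^2}$ and $g=2$. The flow is analytic and complete on $\R^6$, and $\ddot q_3>1$. So every orbit crosses $\dot q_3=0$ exactly once, transversally. The values $Q_1,Q_2$ of $q_1,q_2$ at the crossing are real-analytic integrals, and $H,Q_1,Q_2$ are independent. On the section, $dQ_i-dq_i$ is a multiple of $d\dot q_3$. Hence $\{Q_1,Q_2\}$ vanishes there, and so everywhere. This system is real-analytically integrable but not meromorphically integrable.

Our method does not decide real-analytic integrability for even polynomials such as $V=r^4$. Nor does Theorem~\ref{thm:real} assert the existence of chaotic real motions.
\end{remark}

\end{document}
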